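# The Double-Point Divisor and the Regularity Conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X^n\subset\mathbf P^N$ be a nonsingular, nondegenerate variety of degree $d$ and codimension $e=N-n$, with hyperplane section $H$. The regularity conjecture of Eisenbud and Goto [EG] predicts that $X$ is $(d-e+1)$-regular. Ilic [Il, §5] poses it in the range $N\ge 2n+1$, which is the range studied here. A generic projection $\pi:X\to Y\subset\mathbf P^{n+1}$ has been used to attack the conjecture in two ways.

The first uses the double-point divisor of $\pi$, whose class is $(d-n-2)H-K_X$. Mumford [BM] showed that this class is base point free, and Ilic determined when it is ample and deduced a vanishing theorem. After Noma's work on inner projections [No2], this approach settled one half of the conjecture:

**Theorem 1.1.** [KP, Theorem B] *The sheaf $\mathcal O_X$ is $(d-e)$-regular.*

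The other half says that $X$ is $(d-e)$-normal. Here Lazarsfeld [La1] introduced the second approach, which writes $\pi_*\mathcal O_X$ as a quotient of a sum of line bundles and estimates the regularity of the kernel. It gives the conjectured bound when every fiber of $\pi$ imposes independent conditions on quadrics. In dimension three or more this can fail, and each generator of higher degree then weakens the bound.

We combine the two approaches. Sections of adjoint bundles on $X$ will be used to cancel the generators of higher degree exactly. The main result is:

**Theorem 5.1.** *Let $X^n\subset\mathbf P^N$ be a nonsingular, nondegenerate variety of degree $d$ and codimension $e$. Suppose that either*

1. *$K_X\sim aH$ for an integer $a\ge0$, or*
2. *$K_X+2H$ is $n$-jet ample, as happens when $K_X-(n-2)H$ is base point free.*

*If $N\ge 2n+1$, then $X$ is $(d-e+1)$-regular. If $N\le 2n$ and $n\ge2$, then $X$ is $\bigl(d-e+1+(n-2)(2n+1-N)\bigr)$-regular.*

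The dimension and degree are arbitrary. The variety need not be linearly normal, and nothing is assumed about the intermediate cohomology of $\mathcal O_X(k)$. Case (1) includes every embedding with $N\ge 2n+1$ of a variety with trivial canonical bundle. For abelian varieties no hypothesis remains:

**Corollary 5.2.** *The regularity conjecture holds for every nondegenerate projective embedding of an abelian variety.*

We do not prove the conjecture for all nonsingular varieties. Remark 5.4 identifies what is missing.

The proof has three parts. Section 2 bounds the complexity of the fibers of $\pi$. Section 3 reduces the conjecture to a lower bound for the rank of certain spaces of adjoint sections, and proves that bound when the sections separate the fibers. Section 4 treats case (1), where we do not know that they do. There the equation of the double-point divisor defines a symmetric pairing on the ideal of each fiber, and its symmetry supplies the bound.

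### Historical background

The conjecture was proved for curves by Gruson, Lazarsfeld and Peskine [GLP], and for nonsingular surfaces by Lazarsfeld [La1], following work of Pinkham. Ran [Ra1] treated threefolds with $N\ge9$. It also holds for scrolls over curves (see [NP]). It is false for singular varieties [MP].

Kwak [Kw] and Chiantini, Chiarli and Greco [CCG] extended Lazarsfeld's method to further low dimensions with an additive error, which is $\binom{n-1}{2}$ in [CCG]. In arbitrary dimension, the bounds in terms of the degree are about a multiple of $d$: they are $\min(e,n+1)(d-1)+1$ from [BEL] and $n(d-2)+1$ in [KP]. Rathmann [Rat] obtained bounds involving the whole Hilbert polynomial.

For curves, Noma [No1] showed that positive genus improves the bound of [GLP]. Our use of adjoint sections can be regarded as a higher dimensional form of that improvement.

### Conventions and basic terminology

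1. We work over $\mathbf C$. Subvarieties are closed and irreducible. In Sections 2–4 we assume $n\ge2$ and $e\ge2$.

2. A sheaf $\mathcal F$ on projective space is *$k$-regular* if $H^i(\mathcal F(k-i))=0$ for all $i>0$. The variety $X$ is *$k$-regular* if $\mathcal I_X$ is, and *$k$-normal* if $H^1(\mathcal I_X(k))=0$. For $k\ge0$, $X$ is $(k+1)$-regular if it is $k$-normal and $\mathcal O_X$ is $k$-regular.

3. The fiber $\mathcal F\otimes\mathbf C(b)$ of a sheaf is written $\mathcal F_b$. A *subbundle* has locally free quotient.

4. A line bundle is *$k$-jet ample* if its sections surject onto $\bigoplus\mathcal O/\mathfrak m_{x_i}^{L_i}$ whenever the $x_i$ are distinct points and $\sum L_i\le k+1$. On projective space, $\mathcal O(k)$ is $k$-jet ample. Tensoring with a base point free line bundle preserves this property.

5. We choose generic coordinates $x_0,\dots,x_{n+1},y_1,\dots,y_{e-1}$ on $\mathbf P^N$. The map $\pi:X\to B=\mathbf P^{n+1}$ is given by the $x_i$. It is finite and birational onto a hypersurface $Y$ of degree $d$.

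6. Over a chart $x_i=1$ of $B$, the scheme-theoretic fiber $Z_b=\pi^{-1}(b)$ is a finite subscheme of $\operatorname{Spec}\mathbf C[y]$, possibly empty. Its length is $\ell_b$. The number of conditions it imposes on polynomials of degree at most $j$ is $h_b(j)$, and $h_b(-1)=0$.

## 2. Fibers of a generic projection

For $x\in Z_b$, let $L_x$ be the least integer such that $\mathfrak m_x^{L_x}=0$ in $\mathcal O_{Z_b,x}$. Put
$$\lambda(b)=\sum_{x\in Z_b}(2L_x-1).$$
The length of a fiber can grow exponentially in $\sqrt n$ [BE]. We will show that $\lambda$, in contrast, is bounded by the codimension of the locus where it occurs.

The generic smoothness argument below follows Mather [Ma], Beheshti–Eisenbud [BE] and Ran [Ra2]. The local estimate uses valuative conditions of the kind introduced by Gaffney [Ga], and an infinitesimal version of the count of arcs in [ELM].

### A local estimate

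Let $(\mathcal O,\mathfrak m)$ be the local ring of $X$ at a point $x$, and let $\theta=(\theta_0,\dots,\theta_n)$ generate an $\mathfrak m$-primary ideal $J$. Fix a log resolution of $J\mathfrak m$ which is an isomorphism away from $x$.

For each exceptional divisor $D$, let $\mathcal O_D$ denote the local ring at its generic point, with valuation $v$ and uniformizer $\varepsilon$. Put $t=v(J)$ and $w=v(\mathfrak m)$, and let $k$ be the coefficient of $D$ in the relative canonical divisor. These integers depend on $D$. We need Skoda's theorem in the following form:

**Theorem 2.1.** [La2, Theorem 9.6.21] *If $g\in\mathcal O$ satisfies $v(g)\ge nt-k$ for every $D$, then $g\in J$.*

Let $T_D=\operatorname{Der}_{\mathbf C}(\mathcal O,\mathcal O_D)\cong\mathcal O_D^n$. Applying derivations to $\theta$ gives a map $d\theta:T_D\to\mathcal O_D^{n+1}$. Define
$$Q_x=\mathcal O^{n+1}\big/\{g:\ g\in d\theta(T_D)+\varepsilon^t\mathcal O_D^{n+1}\text{ for every }D\}.$$
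This is an $\mathcal O/J$-module.

**Lemma 2.2.** *If $L$ is the least integer with $\mathfrak m^L\subset J$, then $\operatorname{length}Q_x\ge 2L-1$.*

*Proof.* Let $s$ be the embedding dimension of $\mathcal O/J$. Reduction modulo $\varepsilon$ shows that $Q_x$ surjects onto the cokernel of the differential of $\theta$ at $x$, a vector space of dimension $s+1$. This settles the case $J=\mathfrak m$.

Suppose $J\ne\mathfrak m$. Let $q$ and $q'$ be the colengths of
$$\mathfrak a=\{g: v(g)\ge t\text{ for all }D\},\qquad \mathfrak a'=\{g:v(g)\ge t-w\text{ for all }D\}.$$
The ideal $\mathfrak a'$ is proper. Otherwise $J$ would be a reduction of $\mathfrak m$, and hence equal to $\mathfrak m$. It suffices to prove
$$\operatorname{length}Q_x\ge q+q'+s-1,\tag{2.1}$$
$$L\le\min(q,\ q'+s).\tag{2.2}$$

Let $\Theta\subset T_D$ be the module of derivations of $\mathcal O_D$ that preserve $(\varepsilon)$. Its colength in $T_D$ is $k+1$, and $v(\xi g)\ge v(g)$ for $\xi\in\Theta$.

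To prove (2.1), note that $\operatorname{coker}d\theta$ surjects onto $\mathcal O_D$, since $d\theta$ has rank at most $n$. In local coordinates on the resolution, the element $\varepsilon\,\partial/\partial\varepsilon$ of $\Theta$ preserves the valuation of every element of $\mathfrak m$. It is therefore $\varepsilon^w$ times a member of a basis of $T_D$, and $d\theta$ of that basis vector is divisible by $\varepsilon^{t-w}$. Hence $\operatorname{coker}d\theta$ also surjects onto $(\mathcal O_D/\varepsilon^{t-w})^2$.

Choose general constant vectors $u_1,u_2\in\mathbf C^{n+1}$. For every $D$, the vector $u_1$ generates the first of these quotients, and $u_1,u_2$ form a basis of the second. Thus the annihilator of $u_1$ in $Q_x$ lies in $\mathfrak a$, and the annihilator of $u_2$ in $Q_x/\mathcal Ou_1$ lies in $\mathfrak a'$. The quotient of $Q_x$ by both vectors has length at least $s-1$. This proves (2.1).

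To prove (2.2), let $\Theta_u$ be the image of $\Theta$ in $T_D/\varepsilon^uT_D$. We claim that if $\mathfrak b$ is a proper ideal of finite colength $c$ with $v(\mathfrak b)\ge u$, then
$$\operatorname{length}_{\mathcal O_D}\Theta_u\le(c-1)w.\tag{2.3}$$
The elements of $\Theta_u$ are derivations $\xi:\mathcal O/\mathfrak b\to\mathcal O_D/\varepsilon^u$. Choose $z\in\mathfrak m$ with $v(z)=w$. It generates a subring $\mathbf C[z]/(z^p)$ of $\mathcal O/\mathfrak b$, and $pw\ge u$. The values $\xi(z)$ lie in a module of length $\max(u-w,0)\le(p-1)w$.

If $\xi(z)=0$, then $\xi$ is $\mathbf C[z]$-linear and kills this subring. So it factors through a $\mathbf C[z]$-module of dimension $c-p$ on which $z$ is nilpotent. The kernel of $z$ on $\mathcal O_D/\varepsilon^u$ has length at most $w$, so these $\xi$ form a module of length at most $(c-p)w$. Adding the two bounds proves (2.3).

Taking $\mathfrak b=\mathfrak a$ gives $\operatorname{length}\Theta_t\le(q-1)w$. Next choose local coordinates at $x$ of which $n-s$ belong to $J$. Every element of $\Theta_t$ kills those coordinates, so the kernel of $\Theta_t\to\Theta_{t-w}$ has length at most $sw$. Taking $\mathfrak b=\mathfrak a'$ now gives $\operatorname{length}\Theta_t\le(q'+s-1)w$.

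With $L_0=\min(q,q'+s)$ we conclude that
$$nt-k-1\le\operatorname{length}\Theta_t\le(L_0-1)w.$$
Hence $L_0w\ge nt-k$ for every $D$, and $\mathfrak m^{L_0}\subset J$ by Theorem 2.1. ∎

### The global estimate

**Proposition 2.3.** *For a generic projection $\pi$ and any subvariety $\Sigma\subset B$, a general point $b\in\Sigma$ satisfies*
$$\lambda(b)\le n+1-\dim\Sigma.$$

*Proof.* Consider the projections given by $x_i^p=x_i+\sum_a p_{ia}y_a$, where $p$ runs over the open set $P$ of matrices for which the center misses $X$. We will show that if a subvariety $S\subset B\times P$ dominates $P$, then $\lambda\le\operatorname{codim}S$ on a dense open subset of $S$. This suffices: Noetherian induction then gives a finite stratification of $B\times P$ with this bound on every dominant stratum, and we restrict to a general $p$.

Work in a chart of $B$ meeting $S$, say $x_{n+1}=1$. The fibers of the projections are cut out by
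$$\theta_i=x_i^p/x_{n+1}^p-b_i,\qquad 0\le i\le n.$$
Replace $S$ by an étale cover of a smooth open subset. We may then assume that $S\to P$ is smooth, and that the reduced zero scheme of $\theta$ in $X\times S$ is a disjoint union of sections.

Near these sections, take a log resolution of the product of $(\theta)$ and its radical, which is an isomorphism away from them. After shrinking $S$, the resolution and all strata of its exceptional divisor are smooth over $S$. Fix a point $(b,p)$ of $S$, with fiber $Z$. The resolution restricts to a log resolution at each $x\in Z$, which defines $Q_x$. Put $Q=\bigoplus_x Q_x$.

Differentiating $\theta$ in the parameters gives a linear map
$$\psi:T_{(b,p)}(B\times P)\to Q.$$
A vector field $\partial$ on $S$ lifts locally to a vector field on the resolution tangent to the exceptional divisor. Such a lift preserves the ideal $(\theta)$. Its image in the tangent bundle of $X\times S$ has the form $(\xi,\partial)$, so
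$$\partial\theta+d\theta(\xi)\equiv0\pmod{(\theta)}.$$
Thus $\psi$ kills the tangent space of $S$, and $\operatorname{rank}\psi\le\operatorname{codim}S$.

Since $S\to P$ is smooth, the image of $\psi$ equals $\psi(T_bB)$, which is the image of the constant vectors. Differentiating in $p_{ia}$ shows that this image also contains $y_a/x^p_{n+1}$ times every constant vector. These functions generate $\mathcal O_Z$. The image is therefore a submodule containing the constant vectors, so it is all of $Q$. By Lemma 2.2, $\lambda\le\operatorname{length}Q\le\operatorname{codim}S$. ∎

**Corollary 2.4.** *Let $b\in B$ and $\lambda=\lambda(b)$. Then:*

1. *$\lambda\le n+1$ and $h_b(\lambda-1)=\ell_b$.*
2. *$h_b(i)+h_b(\lambda-i)\ge\ell_b$ for $0\le i\le\lambda$.*

*Proof.* A union of connected components of $Z_b$ with $\sum L_x\le j+1$ imposes independent conditions in degree $j$. Together with Proposition 2.3 this gives (1).

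For (2), order the points of $Z_b$ and take the longest initial segment with $\sum L_x\le i+1$. If it is everything, we are done. Otherwise let $x_*$ be the next point. The sum over the segment is at least $i+2-L_{x_*}$, while $L_{x_*}+\sum_{x\in Z_b}L_x\le\lambda+1$. So the sum over the remaining points is at most $\lambda-i-1$. The two parts impose independent conditions in degrees $i$ and $\lambda-i$ respectively. ∎

Part (1) contains the case of projections to hypersurfaces of the regularity bound for fibers conjectured in [BE]. It serves here as a tool, and we claim no priority for it.

## 3. Proof of the main reduction

### Set up of notation 3.1

Let $W$ be the span of $y_1,\dots,y_{e-1}$. Put
$$F_j=\bigoplus_{i=0}^j S^iW\otimes\mathcal O_B(-i),\qquad f_j=\operatorname{rank}F_j,\qquad F=F_n,\qquad r=f_n.$$
In a chart, $F_j$ is the sheaf of polynomials in $y$ of degree at most $j$. By Corollary 2.4 (1), the natural map $F\to\pi_*\mathcal O_X$ is surjective. Its kernel $E$ is a vector bundle of rank $r$, because $\pi_*\mathcal O_X$ is Cohen–Macaulay of codimension one. By duality there is an exact sequence
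$$0\to F^*\to E^*\to G\to0,\qquad G=\pi_*\mathcal O_X(K_X+(n+2)H).$$
In particular, the kernel of $E_b\to F_b$ is $G_b^*$.

The next proposition is Lazarsfeld's [La1].

**Proposition 3.2.** *The bundle $E^*(-2)$ is $0$-regular, and hence globally generated.*

*Proof.* By Serre duality we need $H^q(E(1-q))=0$ for $0\le q\le n$. For $q=0$ this is the nondegeneracy of $X$, and for $q=1$ it is the connectedness of $X$. For $2\le q\le n$ the group is $H^{q-1}(\mathcal O_X(1-q))$, which vanishes by Kodaira's theorem. ∎

**Definition 3.3.** Let $1\le j\le n$, and let $U$ be a subspace of
$$H^0(G(-j-1))=H^0(X,K_X+(n+1-j)H).$$
Let $\tilde U$ be its preimage in $H^0(E^*(-j-1))$. Let $K(b)\subset E_b$ be the common kernel of the values at $b$ of the sections in $\tilde U$. Define
$$\rho_j(U,b)=f_j-\dim K(b).$$
When $U$ is the whole space we write $\rho_j(b)$. Clearly $\rho_j(b)\ge\rho_j(U,b)$.

Since $H^1(F^*(-j-1))=0$, the map $\tilde U\to U$ is surjective. Since $\tilde U$ contains $H^0(F^*(-j-1))$, the image of $K(b)$ in $F_b$ lies in $(F_j)_b$.

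We use the following standard fact.

**Theorem 3.4.** [La2, Proposition 1.8.9 and Corollary 1.8.10] *Exterior powers of a $0$-regular vector bundle on complex projective space are $0$-regular.*

**Proposition 3.5.** *Put $\eta=\max(0,n+1-e)$. Suppose that for $2\le j\le n-1$ and every subvariety $\Sigma\subset B$,*
$$\rho_j(b)\ge\min(\dim\Sigma,\ e)\quad\text{for general }b\in\Sigma.\tag{3.1}$$
*Then $X$ is $m$-normal for all $m\ge d-e+(n-2)\eta$.*

*Proof.* Put $t_j=\max(0,r-f_j-\eta)$. We first construct a subbundle
$$\mathcal S=\bigoplus_i\mathcal O_B(a_i)\subset E^*,\qquad 3\le a_i\le n,$$
such that exactly $t_j$ of the $a_i$ exceed $j$, for $2\le j\le n-1$.

We add summands one at a time, in descending order of degree. Suppose that we have a subbundle $\mathcal S'$ of rank less than $t_j$, and consider the evaluation map
$$H^0(E^*(-j-1))\to(E^*/\mathcal S')_b.$$
At a general point of any subvariety $\Sigma$, its rank is at least
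$$r-f_j+\rho_j(b)-(t_j-1)=\rho_j(b)+\eta+1\ge\dim\Sigma+1.$$
So the locus where the rank equals $k$ has dimension less than $k$, and is empty for $k=0$. By a dimension count, a general section has nowhere vanishing image in $E^*/\mathcal S'$. It enlarges $\mathcal S'$ to a subbundle $\mathcal S'\oplus\mathcal O_B(j+1)$. This constructs $\mathcal S$.

Let $E'$ be the kernel of $E\to\mathcal S^*$. The bundle $V=E'^*(-2)$ is the quotient of the $0$-regular bundle $E^*(-2)$ by the $0$-regular bundle $\mathcal S(-2)$, so it is $0$-regular. We have
$$c_1(E^*(-2))=d+\sum_{i=0}^n(i-2)\dim S^iW=d-e-1+\sum_{j=2}^{n-1}(r-f_j),$$
while $c_1(\mathcal S(-2))=\sum_{j=2}^{n-1}t_j$. Therefore
$$c:=c_1(V)\le d-e-1+(n-2)\eta.$$

By Theorem 3.4, the bundle $E'(c+2)\cong\bigwedge^{\operatorname{rank}V-1}V$ is $0$-regular. Hence $H^1(E'(m))=0$ for $m\ge c+1$. Since $H^1(\mathcal S^*(m))=0$, we also have $H^1(E(m))=0$. Thus $H^0(F(m))\to H^0(\mathcal O_X(m))$ is surjective. Its source is a space of forms of degree $m$ on $\mathbf P^N$. ∎

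The next proposition verifies (3.1) whenever the adjoint sections separate the fibers. It is a nonemptiness argument for a degeneracy locus, in the manner of Fulton and Lazarsfeld [FL].

**Proposition 3.6.** *Suppose that $U$ generates the sheaf $G(-j-1)$. Then for every subvariety $\Sigma\subset B$ and general $b\in\Sigma$,*
$$\rho_j(U,b)\ge\min(\dim\Sigma,\ e).$$

*Proof.* An element of $K(b)$ that maps to zero in $F_b$ is a functional on $G_b$ which kills $U$. It is therefore zero. So $K(b)$ injects into $(F_j)_b$ for **every** $b\in B$, with codimension $\rho_j(U,b)$.

Let $K'(b)\subset K(b)$ be the preimage of $(F_1)_b$. For general $b\in\Sigma$, its codimension $q$ in $(F_1)_b$ is at most $\rho_j(U,b)$.

The spaces $K'(b)$ form a subbundle of $E$ over a dense open subset of $\Sigma$. Choose a projective resolution $\nu:\tilde\Sigma\to\Sigma$ on which it extends to a subbundle $K'\subset\nu^*E$. By continuity, the fiber of $K'$ at any point $z$ lies in $K'(\nu(z))$. Hence $K'\to\nu^*F_1$ is injective on all fibers, and its cokernel $R$ is a vector bundle of rank $q$.

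By Proposition 3.2, $K'(2)$ is a subbundle of a trivial bundle. The quotient $C$ is globally generated, and $c(C)=c(K'(2))^{-1}$. Let $h$ be the pullback of the hyperplane class. Since $F_1(2)=\mathcal O(2)\oplus\mathcal O(1)^{e-1}$,
$$c(R(2))=(1+2h)(1+h)^{e-1}c(C).$$

Put $\delta=\dim\Sigma$ and $i=\min(\delta,e)$. All the numbers $c_k(C)h^{\delta-k}$ are nonnegative, $h^\delta$ is positive, and the coefficient of $h^i$ in $(1+2h)(1+h)^{e-1}$ is positive. Thus $c_i(R(2))h^{\delta-i}>0$, which forces $q\ge i$. ∎

## 4. Semi-canonical varieties

In this section $K_X\sim aH$ with $a\ge0$, and we put $\tau=n+1+a$. Then
$$G\cong\pi_*\mathcal O_X(\tau+1),\qquad H^0(G(-j-1))=H^0(\mathcal O_X(\tau-j)).$$
Let $U_j$ be the subspace given by the forms of degree $\tau-j$ on $\mathbf P^N$. By Corollary 2.4, $U_1$ generates $G(-2)$, so Proposition 3.6 applies when $j=1$. We will transfer its conclusion to larger $j$.

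### The pairing defined by the double-point divisor

Let $I\subset\mathbf C[y]$ be the ideal of a fiber $Z_b$, and let $I_j$ be its subspace of polynomials of degree at most $j$. We drop the subscript $b$ from $h_b$ and $\ell_b$. Call a symmetric bilinear form $\beta$ on $I$ *invariant* if $\beta(gu,v)=\beta(u,gv)$ for all $g\in\mathbf C[y]$. For such a form, put
$$\rho_\beta(i,j)=\operatorname{rank}\bigl(\beta|_{I_i\times I_j}\bigr)+h(i)+h(j)-\ell.$$

**Proposition 4.1.** *For every $b\in B$ there is an invariant form $\beta$ on the ideal of $Z_b$ such that*
$$\rho_j(U_j,b)=\rho_\beta(j,\tau-j),\qquad 1\le j\le n.$$

*Proof.* The double-point divisor has class $(d-1-\tau)H$. Let $\gamma\in H^0(\mathcal O_X(d-1-\tau))$ be its equation. Then $\gamma$ generates the conductor of $X\to Y$ [Il, §2]. So for each monomial $y^\alpha$, the product $\gamma y^\alpha$ is a section of $\mathcal O_Y(d-1-\tau+|\alpha|)$. Choose a form $g_\alpha(x)$ restricting to it.

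Let $\Phi$ be the equation of $Y$, and work in a chart containing $b$. Let $(A,\mathfrak n)$ be the local ring of $B$ at $b$, and let $\mathcal I\subset A[y]$ be the ideal of $X$. Define an $A$-linear map
$$\kappa:A[y]\to\Phi^{-1}A,\qquad\kappa(y^\alpha)=g_\alpha/\Phi.$$
For any $u\in A[y]$, the function $\Phi\kappa(u)$ restricts to $\gamma u$ on $X$. Hence $\kappa(\mathcal I)\subset A$.

Given $u,v\in I$, choose lifts $\tilde u,\tilde v\in\mathcal I$ and put
$$\beta(u,v)=\kappa(\tilde u\tilde v)(b).$$
Changing a lift changes $\tilde u\tilde v$ by an element of $\mathfrak n\mathcal I$, so $\beta$ is well defined. It is symmetric and invariant by construction.

We next identify the sections in $\tilde U_j$. Since $\Phi F\subset E$, the sheaf $E^*$ consists of the maps $F\to\mathcal O_B(Y)$ that send $E$ into $\mathcal O_B$. Such a map induces $\pi_*\mathcal O_X\to\mathcal O_Y(d)$, and this is the surjection
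$$E^*\to G=\mathcal Hom(\pi_*\mathcal O_X,\mathcal O_Y(d))=\gamma\cdot\pi_*\mathcal O_X(\tau+1).$$
The rational function $g_\alpha/\Phi$ is homogeneous of degree $|\alpha|-\tau-1$. Thus for a monomial $v$ of degree $k$ in $y$, the rule $u\mapsto\kappa(uv)$ defines a global section of $E^*(k-\tau-1)$ that lifts $v\in H^0(\mathcal O_X(k))$. These sections for $k\le\tau-j$, multiplied by forms in $x$, span $\tilde U_j$ modulo $H^0(F^*(-j-1))$.

Let $E_{b,j}\subset E_b$ be the preimage of $(F_j)_b$. We have shown that $K(b)$ is the left kernel of the pairing
$$E_{b,j}\times\mathbf C[y]_{\le\tau-j}\to\mathbf C,\qquad(u,v)\mapsto\kappa(uv)(b).$$
There is an exact sequence
$$0\to G_b^*\to E_{b,j}\to I_j\to0,$$
so $\dim E_{b,j}=\ell+f_j-h(j)$. On $G_b^*$, the pairing is evaluation against the class of $v$ in $G_b\cong\mathcal O_{Z_b}$. For $v\in I$, the pairing factors through $I_j$ and equals $\beta$, because replacing $v$ by a lift in $\mathcal I$ changes $uv$ by an element of $\mathfrak n\mathcal I$.

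The right kernel therefore consists of the $v\in I_{\tau-j}$ with $\beta(I_j,v)=0$. So the pairing has rank $h(\tau-j)+\operatorname{rank}(\beta|_{I_j\times I_{\tau-j}})$. The formula for $f_j-\dim K(b)$ follows. ∎

### An inequality for invariant forms

When $Z_b$ is empty, $j\mapsto\rho_\beta(j,\tau-j)$ is either zero or the Hilbert function of an Artinian Gorenstein algebra. Such functions can be bounded below by induction on the socle degree, using Green's restriction theorem [Gr]; see Migliore, Nagel and Zanello [MNZ]. We extend this induction to arbitrary fibers. The following form of Green's theorem is enough.

**Lemma 4.2.** *Let $M$ be a finitely generated graded module over a polynomial ring, generated in degrees at most $\lambda$. If $t\ge\lambda$ and $g$ is a general linear form, then*
$$\operatorname{rank}(g:M_{t-1}\to M_t)\ge\min(\dim M_t,\ t-\lambda).$$

*Proof.* Generators of degrees $\lambda_i\le\lambda$ embed $M_t^*$ in $\bigoplus_i\mathbf C[X_1,\dots,X_m]_{t-\lambda_i}$. The transpose of multiplication by $g$ is a directional derivative.

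The rank of a general directional derivative on a subspace is lower semicontinuous on the Grassmannian. It is invariant under $GL_m$ and under rescaling the summands. By Borel's fixed point theorem, it suffices to prove the bound for a subspace spanned by monomials in the individual summands and stable under replacing any variable by $X_1$.

If every one of these monomials involves $X_1$, then $\partial/\partial X_1$ is injective on the subspace. Otherwise some monomial, of degree at least $t-\lambda$, does not involve $X_1$. Replacing its variables by $X_1$ one at a time gives at least $t-\lambda$ monomials with independent derivatives. ∎

**Proposition 4.3.** *Let $\beta$ be an invariant form on the ideal of $Z_b$, and let $\lambda=\lambda(b)$. If $i,j\ge1$ and $i+j\ge\lambda$, then*
$$\rho_\beta(i,j)\ge\min\bigl(\rho_\beta(1,i+j-1),\ i+j-\lambda\bigr).$$

*Proof.* We argue by induction on $i$, for all $\beta$ at once. The case $i=1$ is trivial. Put $m=i+j$. If $m=\lambda$, then $\rho_\beta(i,j)\ge0$ by Corollary 2.4 (2). So assume $i\ge2$ and $m>\lambda$.

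Regard $\bigoplus_t I_t$ as the homogeneous ideal of $Z_b$ in the polynomial ring $\bigoplus_t\mathbf C[y]_{\le t}$. If $h(t-1)=\ell$, this ideal is $t$-regular and hence generated in degrees at most $t$. By Corollary 2.4 (1), it is generated in degrees at most $\lambda$.

For $0\le t\le m$ put
$$M_t=I_t\big/\{u\in I_t:\ \beta(u,I_{m-t})=0\},$$
and put $M_t=0$ for $t>m$. By invariance, $M$ is a graded quotient module of the homogeneous ideal. By symmetry, $\dim M_t=\dim M_{m-t}$.

Let $g$ be a general polynomial of degree one, and let $\beta'(u,v)=\beta(gu,v)$. This is again an invariant form. Its rank on $I_{t-1}\times I_{m-t}$ is the rank of $g:M_{t-1}\to M_t$. Therefore
$$\rho_\beta(i,j)-\rho_{\beta'}(i-1,j)=\dim(M/gM)_i+\bigl(h(i)-h(i-1)\bigr),\tag{4.1}$$
and both terms on the right are nonnegative.

Suppose first that (4.1) is zero. Then $h(i)=h(i-1)$, so $h(i-1)=\ell$ and $M$ is generated in degrees at most $i$. Since $(M/gM)_i=0$, the map $g:M_{t-1}\to M_t$ is surjective for all $t\ge i$. Hence $\dim M_i\ge\dim M_{m-1}=\dim M_1$, and
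$$\rho_\beta(i,j)=\dim M_i+h(j)\ge\dim M_1+h(1)\ge\rho_\beta(1,m-1).$$

Now suppose that (4.1) is positive. Since $m-2\ge\lambda-1$, we have $h(m-2)=h(m-1)=\ell$. By the symmetry of $\beta'$ and Lemma 4.2,
$$\rho_{\beta'}(1,m-2)=\operatorname{rank}(g:M_{m-2}\to M_{m-1})+h(1)\ge\min\bigl(\rho_\beta(1,m-1),\ m-1-\lambda\bigr).$$
By the induction hypothesis, the same lower bound holds for $\rho_{\beta'}(i-1,j)$. Since $\rho_\beta(i,j)\ge\rho_{\beta'}(i-1,j)+1$, the result follows. ∎

**Corollary 4.4.** *If $K_X\sim aH$ with $a\ge0$, then (3.1) holds.*

*Proof.* Let $b$ be a general point of a subvariety $\Sigma$, and take $\beta$ as in Proposition 4.1. Since $U_1$ generates $G(-2)$, Proposition 3.6 gives
$$\rho_\beta(1,\tau-1)\ge\min(\dim\Sigma,\ e).$$
Since $\tau\ge n+1$, Proposition 2.3 gives $\tau-\lambda(b)\ge\dim\Sigma$. By Proposition 4.3,
$$\rho_j(b)\ge\rho_j(U_j,b)=\rho_\beta(j,\tau-j)\ge\min(\dim\Sigma,\ e).\qquad∎$$

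## 5. The regularity theorem and its applications

**Theorem 5.1.** *Let $X^n\subset\mathbf P^N$ be a nonsingular, nondegenerate variety of degree $d$ and codimension $e$. Suppose that either*

1. *$K_X\sim aH$ for an integer $a\ge0$, or*
2. *$K_X+2H$ is $n$-jet ample, as happens when $K_X-(n-2)H$ is base point free.*

*If $N\ge 2n+1$, then $X$ is $(d-e+1)$-regular. If $N\le 2n$ and $n\ge2$, then $X$ is $\bigl(d-e+1+(n-2)(2n+1-N)\bigr)$-regular.*

*Proof.* Curves are covered by [GLP], and the case $e\le1$ is trivial. So assume $n,e\ge2$.

In case (1), inequality (3.1) is Corollary 4.4. In case (2), the divisor $K_X+(n+1-j)H$ is $n$-jet ample for all $j\le n-1$. Every fiber satisfies $\sum L_x\le\lambda(b)\le n+1$. So the sections of this divisor surject onto its restriction to every fiber, and they generate $G(-j-1)$ by Nakayama's lemma. Now (3.1) follows from Proposition 3.6.

In both cases Proposition 3.5 shows that $X$ is $m$-normal for
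$$m=d-e+(n-2)\max(0,\ 2n+1-N).$$
By Theorem 1.1, $\mathcal O_X$ is $m$-regular. Hence $X$ is $(m+1)$-regular. ∎

**Corollary 5.2.** *The regularity conjecture holds for every nondegenerate projective embedding of an abelian variety.*

*Proof.* In dimension at most two this follows from [GLP] and [La1]. By Van de Ven's theorem [VdV], an abelian variety of dimension $n\ge3$ does not embed in $\mathbf P^{2n}$. So $N\ge 2n+1$, and Theorem 5.1 applies with $a=0$. ∎

**Corollary 5.3.** *If $X$ satisfies (1) or (2) of Theorem 5.1 and $N\ge 2n+1$, then its homogeneous ideal is generated in degrees at most $d-e+1$, and hypersurfaces of any degree $k\ge d-e$ cut out a complete linear system on $X$.*

*Proof.* Both are standard consequences of $(d-e+1)$-regularity [La2, §1.8]. ∎

Besides varieties with trivial canonical bundle, case (1) includes canonically embedded varieties. Case (2) includes the nonsingular sections of any given nonsingular variety by hypersurfaces of sufficiently large degree. Both cases are preserved by isomorphic projection.

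**Remark 5.4.** The hypotheses on $K_X$ enter only through (3.1), so the conjecture holds for any nonsingular $X$ with $N\ge 2n+1$ that satisfies this inequality. The inequality cannot hold for all $X$, since the adjoint systems $|K_X+(n+1-j)H|$ may be empty. We also do not know whether it holds whenever $K_X$ is base point free. A canonical section with zeros still defines a pairing as in Proposition 4.1, but its multiples no longer generate $G$, and Proposition 3.6 does not apply to them. For $n\ge3$ and $N\le 2n$, we obtain only the weaker bound in Theorem 5.1.
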